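\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rbto}{\xrightarrow{\mathrm{rb}}}
\newcommand{\nrbto}{\overset{\mathrm{rb}}{\nrightarrow}}
\newcommand{\prb}[1]{p^{\mathrm{rb}}_{#1}}
\newcommand{\mt}{m^{\triangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The anti-Ramsey threshold of graphs with triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $H$, let $\prb H$ be the threshold for the property that no proper edge-colouring of $G(n,p)$ avoids a rainbow copy of $H$. It is known that $\prb H=O(n^{-1/m^{(2)}(H)})$, where $m^{(2)}$ is the maximum $2$-density, and that this bound can fail to be tight when $H$ contains triangles. We prove that $\prb H\ll n^{-1/2}$ if and only if $H$ has no subgraph $J$ with minimum degree at least $3$ and at least $2|J|-3$ edges. This decides, for every graph of maximum $2$-density $2$, whether the general bound is the threshold. For graphs whose triangles are vertex-disjoint we introduce a modified density $\mt(H)$, prove that $\prb H\le n^{-1/\mt(H)+o(1)}$, and show that this exponent is exact for a large family of such graphs.
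\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An event concerning the binomial random graph $G(n,p)$ holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. A function $\hat p=\hat p(n)$ is a \emph{threshold} for an increasing graph property if, with high probability, $G(n,p)$ has the property when $p\gg\hat p$ and lacks it when $p\ll\hat p$. Thresholds always exist~\cite{BT}. They are determined up to constant factors, which we ignore when comparing them.

Write $|J|$ and $e(J)$ for the numbers of vertices and edges of a graph $J$, and put
\[
d^{(2)}(J)=\frac{e(J)-1}{|J|-2},\qquad
m^{(2)}(H)=\max\{d^{(2)}(J)\colon J\subseteq H,\ |J|\ge3\}.
\]
By the theorem of R\"odl and Ruci\'nski~\cite{RR}, the Ramsey property for a graph $H$ containing a cycle has threshold $n^{-1/m^{(2)}(H)}$. We are concerned with the anti-Ramsey analogue, first considered by R\"odl and Tuza~\cite{RT}. A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. We write $G\rbto H$ if each proper edge-colouring of $G$ contains a rainbow copy of $H$, and we let $\prb H$ be the threshold of this property. The following upper bound holds in general.

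\begin{theorem}[Kohayakawa, Konstadinidis and Mota~\cite{KKM14}]\label{thm:KKM}
For every graph $H$ there is a constant $C$ such that $G(n,p)\rbto H$ with high probability whenever $p\ge Cn^{-1/m^{(2)}(H)}$.
\end{theorem}

Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} showed that this bound is tight for long cycles and large cliques. Their result was extended to all cliques on at least five vertices by Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS}, and to all cycles on at least five vertices by Barros, Cavalar, Mota and Parczyk~\cite{BCMP}. The bound is also tight for a family of sparse strictly $2$-balanced graphs, by work of Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM}, and for all graphs with $m^{(2)}(H)\ge19$, by a theorem of Kuperwasser~\cite{Ku}.

Triangles behave differently, because a properly coloured triangle is always rainbow. Let $F$ be a graph with $1<m^{(2)}(F)<2$. Gluing a triangle to an edge of $F$ raises the maximum $2$-density to $2$, but the resulting graph has threshold far below $n^{-1/2}$~\cite{KKM18}. Ara\'ujo, Martins, Mattos, Mendon\c ca, Moreira and Mota~\cite{AMMMMM} proved the same for any number of triangles glued to one edge. To our knowledge, no matching lower bounds were known for these families. Barros, Cavalar, Mota and Parczyk~\cite[\S4]{BCMP} asked for a description of all $H$ with $\prb H=n^{-1/m^{(2)}(H)}$. They also asked for the value of $\prb H$ on a large family of graphs for which this equality fails.

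Our first theorem answers the first question for all graphs with $m^{(2)}(H)=2$, and so whenever a triangle attains the maximum $2$-density. Call a non-empty graph $J$ a \emph{dense core} if it has minimum degree at least $3$ and $e(J)\ge2|J|-3$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ contains no dense core, then $\prb H\le n^{-1/2-\eps}$ for some $\eps=\eps(H)>0$.
\item If $H$ contains a dense core and $p\ll n^{-1/2}$, then $G(n,p)\nrbto H$ with high probability.
\end{enumerate}
In particular, a graph $H$ with $m^{(2)}(H)=2$ satisfies $\prb H=n^{-1/m^{(2)}(H)}$ if and only if it contains a dense core.
\end{theorem}

The last assertion follows from (i), (ii) and Theorem~\ref{thm:KKM}. In the language of rigidity theory~\cite{La}, a graph with $m^{(2)}(H)=2$ has threshold below $n^{-1/2}$ exactly when all its minimally rigid subgraphs are $2$-degenerate. For example, (i) applies if we glue any number of triangles to \emph{every} edge of a graph $F$ as above. On the other hand, the triangular prism has threshold $n^{-1/2}$. This cannot be seen by passing to a strictly $2$-balanced subgraph, as in~\cite{NPSS,BHHLM,Ku}, since the only such subgraph of density $2$ is the triangle.

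Our second theorem addresses the second question. Suppose that $H$ contains a triangle and that its triangles are pairwise vertex-disjoint. Let $\cJ(H)$ be the set of subgraphs of $H$ that have minimum degree at least $2$ and are not disjoint unions of triangles. Put $m_0=1$ if $H$ has exactly one triangle and $m_0=3/2$ otherwise, and define
\[
\mt(H)=\max\big(\{m_0\}\cup\{d^{(2)}(J)\colon J\in\cJ(H)\}\big).
\]
If $\mt(H)\ge2$, then $\mt(H)=m^{(2)}(H)$. The interesting case is $\mt(H)<2=m^{(2)}(H)$.

\begin{theorem}\label{thm:triangles}
Let $H$ be a graph that contains a triangle, whose triangles are pairwise vertex-disjoint, and for which $\mt(H)<2$. Then $\prb H\le n^{-1/\mt(H)+o(1)}$. Furthermore, $\prb H=n^{-1/\mt(H)+o(1)}$ if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $J\in\cJ(H)$ with $d^{(2)}(J)=\mt(H)$ satisfies $|J|+3\sqrt{|J|}\le e(J)\le 2|J|-80$.
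\item $\mt(H)=3/2$ and $H$ has at least three triangles.
\end{enumerate}
\end{theorem}

For each $\eps>0$, the inequalities in (a) hold for all but finitely many $J$ with $1+\eps\le d^{(2)}(J)\le2-\eps$. As an example, let $H$ be a cubic graph on $v\ge160$ vertices that contains a triangle, and in which every cut with fewer than four edges cuts off a single vertex or a triangle. Then $\mt(H)=d^{(2)}(H)$, and $\prb H=n^{-(2v-4)/(3v-2)+o(1)}$.

The upper bound in Theorem~\ref{thm:triangles} improves the earlier one for every graph $H$ obtained by gluing a triangle to a graph $F$ with $1<m=m^{(2)}(F)<2$. Indeed, the exponent in~\cite{KKM18,AMMMMM} corresponds to the density $3m/(m+1)$. A member of $\cJ(H)$ that uses the new vertex has at least five vertices, which gives $\mt(H)\le(2m+2)/3<3m/(m+1)$.

We do not determine $\prb H$ for every $H$. In particular, Theorem~\ref{thm:triangles} leaves a factor $n^{o(1)}$, and the exact exponent in Theorem~\ref{thm:main}(i) remains open in general when triangles intersect.

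\subsection{Reduction to two edges and to deterministic problems}

For the upper bounds we choose a graph $A\supseteq H$, take a random copy of $A$ in $G(n,p)$, and estimate the probability that two given edges have the same colour. The main tool, Lemma~\ref{lem:pair}, bounds this probability in terms of the intersection of two closed sets containing the edges. For Theorem~\ref{thm:triangles} we can take $A=H$.

When triangles intersect, this choice fails. If $p\ll n^{-1/2}$, then most triangles share no edge with another triangle, and we may colour each of their edges with the name of the opposite vertex. This colouring is proper, and any two of these triangles with a common vertex have a common colour. So the rainbow copies in Theorem~\ref{thm:main}(i) may have to be atypical. We find them inside a much larger graph $A$, which generalises the large books used in~\cite{AMMMMM}.

Closed sets come from the work of Shelah and Spencer~\cite{SS} and of Hrushovski~\cite{Hr}. The proof of Lemma~\ref{lem:pair} is a form of the trace method, and closed walks are also counted in~\cite{KKM14,AMMMMM}. The statement is reminiscent of independence theorems for invariant measures in model theory, see~\cite{JT,Ma}.

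For the lower bounds we follow the scheme of~\cite{NPSS}: we show that overlapping copies of a suitable subgraph form sparse clusters, and we colour each cluster deterministically. Our subgraphs need not be strictly $2$-balanced, so we prove the necessary reductions here. The idea of colouring a subgraph of bounded degree with few colours, used in Section~\ref{sec:lower}, is due to Kuperwasser~\cite{Ku}.

We write $m(G)=\max\{e(X)/|X|\colon \emptyset\ne X\subseteq G\}$. For $\mu>1$ let
\[
\phi_\mu(X)=\mu|X|-e(X),\qquad \psi(X)=\phi_2(X).
\]
Here $X$ is a graph, or a vertex set standing for the subgraph it induces. We have $\phi_\mu(X\cup Y)+\phi_\mu(X\cap Y)\le\phi_\mu(X)+\phi_\mu(Y)$. Equality holds for graphs, and for vertex sets with no edge between $X\setminus Y$ and $Y\setminus X$. We use Vizing's theorem in the following form~\cite{Vi}: a graph of maximum degree $\Delta$ has chromatic index $\chi'\le\Delta+1$, and if $\chi'=\Delta+1$, then at least three vertices have degree $\Delta$.

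Section~\ref{sec:pairs} contains the estimate for two edges. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:nocore} and~\ref{sec:core}, and Theorem~\ref{thm:triangles} is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Two edges of the same colour}\label{sec:pairs}

In this section $\mu>1$ is fixed, $\phi=\phi_\mu$ and $p=n^{-1/\mu}$, so that $n^{|X|}p^{e(X)}=n^{\phi(X)/\mu}$. A set $B\subseteq V(A)$ is \emph{closed} in a graph $A$ if $\phi(X)>\phi(B)$ whenever $B\subsetneq X\subseteq V(A)$. We call $A$ \emph{admissible} if the empty set is closed, that is, if $m(A)<\mu$. Let $A*_BA$ be the graph obtained by gluing two copies of $A$ along $B$. For an edge $e$ of the first copy, $e'$ denotes the corresponding edge of the second.

\begin{fact}\label{fact:closed}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B$ is closed and $X\not\subseteq B$, then $\phi(X)-\phi(X\cap B)\ge\phi(X\cup B)-\phi(B)>0$.
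\item If $B$ is closed in $A$, then every set closed in $A[B]$ is closed in $A$. The intersection of two closed sets is closed.
\item Let $A$ be obtained by gluing $A_1$ and $A_2$ along a common induced subgraph with vertex set $C$. If $Y\supseteq C$ is closed in $A_1$, then $Y\cup V(A_2)$ is closed in $A$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is submodularity. If $C$ is closed in $A[B]$ and $X\supsetneq C$, then $\phi(X)\ge\phi(X\cap B)\ge\phi(C)$, and one of these inequalities is strict. If $B'$ is closed in $A$, then (i) shows that $B\cap B'$ is closed in $A[B]$. This proves (ii). Part (iii) holds because $\phi(X)=\phi(X\cap V(A_1))+\phi(A_2)-\phi(C)$ for $X\supseteq V(A_2)$.
\end{proof}

For every $n$ and every graph $G$ on $[n]$, fix a proper edge-colouring $c_G$. All our estimates hold for any such choice. Given a graph $A$, let $\PP_A$ be the law of the pair $(G,\xi)$, where $\xi\colon V(A)\to[n]$ is a uniformly random injection and $G$ is the union of $\xi(A)$ with an independent copy of $G(n,p)$. For edges $e,f$ of $A$ put
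\[
\pi_A(e,f)=\PP_A\big(c_G(\xi(e))=c_G(\xi(f))\big).
\]
This depends only on the isomorphism type of $(A,e,f)$. Since $c_G$ is proper, $\pi_A(e,f)=0$ for distinct edges with a common vertex. For the same reason, if $e_1,\dots,e_K$ are distinct edges with a common vertex, then
\begin{equation}\label{eq:star}
\pi_A(e_1,f)+\dots+\pi_A(e_K,f)\le1.
\end{equation}

\begin{lemma}\label{lem:rules}
Let $B$ be closed in $A$, and let $e$ and $f$ be edges of $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The law of $(G,\xi|_B)$ under $\PP_A$ is at total variation distance $o(1)$ from $\PP_{A[B]}$. In particular, $\pi_A(e,f)=\pi_{A[B]}(e,f)+o(1)$ if $e,f\subseteq B$.
\item If $f\subseteq B$, then $\pi_A(e,f)^2\le\pi_{A*_BA}(e,e')+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $(G,\xi)$ from $\PP_{A[B]}$. An \emph{extension} is an embedding of $A$ into $G$ that agrees with $\xi$ on $B$. Let $d$ be the expected number of extensions, and let $Z$ be their number divided by $d$. Choosing an extension with weight $1/d$ each turns $\PP_{A[B]}$ into $\PP_A$. In particular, $Z$ is the density of the first law in (i) with respect to the second.

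Consider pairs of extensions whose images have a common vertex outside $\xi(B)$. Those for which the common vertices correspond, in the first extension, to a given set $X\supsetneq B$ contribute $O(n^{-(\phi(X)-\phi(B))/\mu})=o(1)$ to $\EE Z^2$. The remaining pairs are the extensions of $\xi$ to $A*_BA$, and their expected number is at most $d^2$. Hence $\EE Z^2\le1+o(1)$, and $\EE|Z-1|=o(1)$. This proves (i).

For (ii), let $Y$ be the number of extensions in which $e$ and $f$ receive the same colour, divided by $d$. Then $\EE Y=\pi_A(e,f)$. If two extensions are both counted by $Y$, then they give $e$ the same colour, because they agree on $f$. Splitting pairs as before, we get $\EE Y^2\le\pi_{A*_BA}(e,e')+o(1)$. Now use $(\EE Y)^2\le\EE Y^2$.
\end{proof}

Suppose that $A$ is admissible and contains $H$. Choose $c_G$ to have no rainbow $H$ whenever this is possible. Lemma~\ref{lem:rules}(i) with $B=\emptyset$ gives
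\begin{equation}\label{eq:union}
\PP\big(G(n,p)\nrbto H\big)\le\sum_{\{e,f\}\subseteq E(H)}\pi_A(e,f)+o(1),
\end{equation}
where the sum is over pairs of disjoint edges. The next lemma is our tool for bounding its terms.

\begin{lemma}\label{lem:pair}
Let $B_1$ and $B_2$ be closed sets in an admissible graph $A$, let $C=B_1\cap B_2$, and let $e_1\subseteq B_1$ and $e_2\subseteq B_2$ be edges. Let $\gamma>0$ be such that $\phi(X)\ge\phi(B_i)+\gamma$ whenever $i\in\{1,2\}$ and $X\supsetneq B_i$. If $L\ge2$ is a power of $2$ with $L\gamma>\phi(B_1)$, then
\[
\pi_A(e_1,e_2)^L\le\pi_{A[B_1]*_CA[B_1]}(e_1,e_1')+o(1).
\]
\end{lemma}

\begin{proof}
Put $A_0=A$, and call $B_1$ and $B_2$ its left and right ends. Obtain $A_{j+1}$ by gluing two copies of $A_j$ along the right end. The left end of $A_{j+1}$ is $B_1$, and its right end is the second copy of $B_1$. By Fact~\ref{fact:closed}, both ends are closed at every stage. For $L=2^j$, repeated use of Lemma~\ref{lem:rules}(ii) gives
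\[
\pi_A(e_1,e_2)^L\le\pi_{A_j}(e_1,e_1')+o(1),
\]
where $e_1'$ is the copy of $e_1$ in the right end.

The graph $A_j$ is a chain of $L$ copies of $A$, with vertex sets $V_1,\dots,V_L$ say. There are sets $D_0,\dots,D_L$ such that $D_0$ and $D_L$ are the two ends, $D_{i-1}$ and $D_i$ are the copies of $B_1$ and $B_2$ in $V_i$ in some order, and $V_{i+1}$ is glued to $V_1\cup\dots\cup V_i$ along $D_i$. We have $D_{i-1}\cap D_i=C$ for every $i$. As $L\ge2$, the set $D_0\cup D_L$ induces $A[B_1]*_CA[B_1]$, so $\phi(D_0\cup D_L)=2\phi(B_1)-\phi(C)$. By Lemma~\ref{lem:rules}(i), it suffices to show that this set is closed.

Let $X\supsetneq D_0\cup D_L$. Suppose first that $X\cap V_i\not\subseteq D_{i-1}$ for every $i$. By Fact~\ref{fact:closed}(i),
\[
\phi(X)=\phi(D_0)+\sum_{i=1}^L\big(\phi(X\cap V_i)-\phi(X\cap D_{i-1})\big)\ge\phi(B_1)+L\gamma>2\phi(B_1).
\]
This is enough, since $\phi(C)\ge0$.

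Otherwise $X\cap V_i\subseteq D_{i-1}$ for some $i$, and then $X\cap D_i=C$. Splitting the chain at $D_i$, we write $X=X_1\cup X_2$ with $X_1\supseteq D_0$, $X_2\supseteq D_L$ and $X_1\cap X_2=C$, and with no edge between $X_1\setminus C$ and $X_2\setminus C$. Both ends are closed and one of the two inclusions is strict. Hence $\phi(X)=\phi(X_1)+\phi(X_2)-\phi(C)>2\phi(B_1)-\phi(C)$.
\end{proof}

\begin{corollary}\label{cor:pair}
Let $B_1$ and $B_2$ be closed sets in an admissible graph $A$, and let $e_1=uv\subseteq B_1$ and $e_2\subseteq B_2$ be edges. If some closed set $B$ contains $(B_1\cap B_2)\cup\{u\}$ but not $v$, then $\pi_A(e_1,e_2)=o(1)$.
\end{corollary}

\begin{proof}
Let $A'=A[B_1]*_{B_1\cap B_2}A[B_1]$. By Fact~\ref{fact:closed}, the union of $B\cap B_1$ with the second copy of $B_1$ is closed in $A'$. It contains $u$ and $e_1'$ but not $v$. When we glue two copies of $A'$ along this set, the two copies of $e_1$ become distinct edges at $u$. So Lemma~\ref{lem:rules}(ii) gives $\pi_{A'}(e_1,e_1')=o(1)$. Now apply Lemma~\ref{lem:pair} with any suitable $\gamma$ and $L$.
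\end{proof}

\section{Proof of Theorem~\ref{thm:main} for graphs without a dense core}\label{sec:nocore}

We begin with the structure of these graphs. Call a vertex set $R$ \emph{tight} if $|R|\ge2$ and $\psi(R)=3$.

\begin{fact}\label{fact:tight}
Let $H$ be a graph with no dense core.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every subgraph $X$ with $|X|\ge2$ satisfies $\psi(X)\ge3$.
\item Every tight set has an ordering $z_1,\dots,z_r$ in which $z_1z_2$ is an edge and each later vertex has exactly two earlier neighbours.
\item Two distinct maximal tight sets have at most one common vertex.
\end{enumerate}
\end{fact}

\begin{proof}
A smallest counterexample to (i) has at least four vertices, and deleting a vertex of degree at most $2$ would give a smaller one. So it would be a dense core. A tight set with at least three vertices does not induce a dense core, so it has a vertex of degree at most $2$. By (i) this degree is exactly $2$, and the other vertices form a tight set. Induction gives (ii). By (i) and submodularity, two tight sets with two common vertices have a tight union, which gives (iii).
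\end{proof}

Let $H$ have no dense core, and let $R_1,\dots,R_s$ be its maximal tight sets. Every edge is tight, so it lies in exactly one of them. Fix an integer $K\ge\max\{2,e(H)^{16}\}$.

Given $R=R_i$, ordered as in Fact~\ref{fact:tight}(ii), define a graph $S=S_i$ as follows. Its vertices are the pairs $(j,\sigma)$, where $1\le j\le r$ and $\sigma$ is a sequence of $\max\{j-2,0\}$ elements of $[K]$. For $j<j'$, the vertices $(j,\sigma)$ and $(j',\sigma')$ are adjacent if $z_jz_{j'}\in E(H)$ and $\sigma$ is an initial segment of $\sigma'$. We identify $z_j$ with $(j,(1,\dots,1))$, so that $H[R]\subseteq S$, and we call the other vertices \emph{new}. Permuting the values of the $(j-2)$nd entry of all sequences is an automorphism of $S$. Hence:
\begin{equation}\label{eq:twins}
\text{for $j\ge3$, the vertex $z_j$ has $K$ distinct images under automorphisms of $S$ fixing $z_1,\dots,z_{j-1}$.}
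\end{equation}
Let $A$ be the union of $H$ and $S_1,\dots,S_s$, where the sets of new vertices are disjoint. We also write $S_i$ for $V(S_i)$. Put $\mu=2-1/(2|A|)$.

\begin{claim}\label{claim:A}
The graph $A$ is admissible, and every single vertex is closed. Each $S_i$ satisfies $\phi_\mu(S_i)\le3$, and $\phi_\mu(X)\ge\phi_\mu(S_i)+1/2$ for all $X\supsetneq S_i$.
\end{claim}

\begin{proof}
Order $V(A)$ by listing $V(H)$ first and then the new vertices by increasing first coordinate. Each new vertex has exactly two earlier neighbours. So when we build a set $X$ in this order, adding a new vertex never decreases $\psi$. It follows that $\psi(X)\ge3$ whenever $|X|\ge2$, and also that $\psi(S_i)=3$.

Let $X\supsetneq S_i$. If $X\cap V(H)\ne R_i$, then $\psi(X)\ge4$ by the maximality of $R_i$. Otherwise the first vertex of $X\setminus S_i$ is a new vertex of some $S_j$. Its earlier neighbours in $X$ lie in $R_i\cap R_j$, so there is at most one of them, and again $\psi(X)\ge4$. The claim follows from $\psi-1/2\le\phi_\mu\le\psi$.
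\end{proof}

\begin{claim}\label{claim:hinge}
Let $S=S_i$, let $a\in R_i$, and let $e\subseteq R_i$ be an edge not containing $a$. Then $q=\pi_{S*_{\{a\}}S}(e,e')$ satisfies $q\le1/K+o(1)$.
\end{claim}

\begin{proof}
Among $a$ and the two endpoints of $e$, consider the last in the ordering of $R_i$. Its index is at least $3$, so~\eqref{eq:twins} applies to it.

Suppose that this vertex is an endpoint of $e$. The automorphisms in~\eqref{eq:twins} fix $a$, so they extend to automorphisms of $S*_{\{a\}}S$ that fix $e'$. They map $e$ to $K$ distinct edges with a common vertex. By~\eqref{eq:star}, we have $Kq\le1$.

Now suppose that this vertex is $a$. Let $a_1,\dots,a_K$ be its images under automorphisms fixing $e$. For each $k$ take a fresh copy $S^k$ of $S$, and identify its copy of $a$ with $a_k$. Call the resulting graph $\hat S$, and let $e^k$ be the copy of $e$ in $S^k$. Single vertices are closed in $S$. So Fact~\ref{fact:closed} shows that $S\cup S^k$, $S^k$, all single vertices and the empty set are closed in $\hat S$.

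Lemma~\ref{lem:rules}(i) gives $\pi_{\hat S}(e,e^k)=q+o(1)$ for every $k$. For $k\ne l$ the sets $S^k$ and $S^l$ are disjoint, so Corollary~\ref{cor:pair} gives $\pi_{\hat S}(e^k,e^l)=o(1)$. Thus the $K$ events that $e$ and $e^k$ have the same colour have pairwise intersections of probability $o(1)$, and $Kq\le1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $e$ and $f$ be disjoint edges of $H$. We show that $\pi_A(e,f)\le K^{-1/8}+o(1)$.

Suppose that $e,f\subseteq R_i$. We may assume that the last of their four endpoints belongs to $e$. By~\eqref{eq:twins} and~\eqref{eq:star} we have $\pi_{S_i}(e,f)\le1/K$, and Lemma~\ref{lem:rules}(i) transfers this bound to $A$.

Suppose that $e\subseteq R_i$ and $f\subseteq R_j$ with $i\ne j$. The set $C=S_i\cap S_j=R_i\cap R_j$ has at most one element. If $C\subseteq e$, write $e=uv$ with $C\subseteq\{u\}$. Then Corollary~\ref{cor:pair} with $B=\{u\}$ gives $\pi_A(e,f)=o(1)$. Otherwise $C=\{a\}$ with $a\notin e$. By Claim~\ref{claim:A}, we may apply Lemma~\ref{lem:pair} with $\gamma=1/2$ and $L=8$. Together with Claim~\ref{claim:hinge}, it gives $\pi_A(e,f)^8\le1/K+o(1)$.

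By~\eqref{eq:union} and the choice of $K$, the probability that $G(n,n^{-1/\mu})\nrbto H$ is at most $1/2+o(1)$. Therefore $\prb H=O(n^{-1/\mu})$, and $1/\mu>1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for graphs with a dense core}\label{sec:core}

Let $J\subseteq H$ be a dense core with no proper subgraph that is a dense core. Put $v=|J|$ and $s=\psi(J)\le3$. By Fact~\ref{fact:tight}(i),
\begin{equation}\label{eq:proper}
\psi(X)\ge3\quad\text{for every proper subgraph $X$ of $J$ with $|X|\ge2$.}
\end{equation}
Deleting an edge shows that $s\in\{2,3\}$. From $3v/2\le e(J)=2v-s$ we get $v\ge2s$ and $e(J)\ge6$.

Call two copies of $J$ in a graph adjacent if they have a common edge. A \emph{$J$-component} is the union of the copies in a connected component of this relation. Distinct $J$-components are edge-disjoint and can be coloured with disjoint sets of colours. So Theorem~\ref{thm:main}(ii) follows from the next two lemmas.

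\begin{lemma}\label{lem:components}
If $p\ll n^{-1/2}$, then with high probability every $J$-component $W$ of $G(n,p)$ satisfies $m(W)<2$.
\end{lemma}

\begin{lemma}\label{lem:core}
If $m(G)<2$, then $G\nrbto J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
Suppose that a copy $J'$ of $J$ shares an edge with a graph $X$ and is not contained in it. By~\eqref{eq:proper},
\[
\psi(X\cup J')=\psi(X)+s-\psi(X\cap J')\le\psi(X).
\]
If equality holds, then $X\cap J'$ has no isolated vertex. It follows that $\psi(W)\le\psi(X)$ for every subgraph $X$ of a $J$-component $W$ with $e(X)\ge1$. So it suffices to rule out $J$-components with $\psi(W)\le0$.

Build such a component in rounds, starting from one copy in round $0$. In round $i$, go through the copies that share an edge with the graph built before round $i$, and add each one that is not yet contained in the current graph. Stop as soon as $\psi\le0$. Call an added copy \emph{degenerate} if it lowers $\psi$. There are at most three of these.

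The \emph{creator} of a vertex or edge is the copy that first adds it. A copy added in round $i\ge1$ has an edge created in round $i-1$, and we call the creator of one such edge its \emph{parent}. It has no edge created before round $i-1$, since otherwise it would have been considered earlier.

Keep only the degenerate copies, the creators of their vertices and edges, and all ancestors of these. At most $w=3(v+e(J)+1)$ copies are kept from each round. In their original order, each kept copy after the first has an edge inside and an edge outside the union of its kept predecessors. Each degenerate copy meets this union in the same subgraph as before. So the union of the kept copies has $\psi\le0$.

Cut the sequence of kept copies at the first moment when $\psi\le0$, and let $L$ be its length. At most three of its steps lower $\psi$. In any other step, the new copy meets the preceding union in a graph without isolated vertices. If the copy is from round $i$, then the edges of this graph lie only in copies from round $i-1$ or later. So all old vertices of the new copy lie in the previous $2w$ copies.

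We can therefore describe the sequence up to isomorphism by making at most $(2wv+1)^v$ choices in each step, apart from at most three steps with at most $(Lv)^v$ choices each. This gives at most $C^L$ isomorphism types for some constant $C=C(J)$. The union $X$ of the sequence has $e(X)\ge\max\{L,2|X|\}$, so $n^{|X|}p^{e(X)}\le(n^{1/2}p)^L$ for large $n$. The expected number of such sequences is at most $\sum_{L\ge1}(Cn^{1/2}p)^L=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $G$ be a counterexample with as few edges as possible and no isolated vertices, and let $V=V(G)$. Every non-empty $X\subseteq V$ has $\psi(X)\ge1$. We shall find a non-empty set $F\subseteq E(G)$ such that
\begin{equation}\label{eq:reducible}
\text{every copy of $J$ with an edge in $F$ has more than $\chi'(F)$ edges in $F$.}
\end{equation}
This is a contradiction, because we can colour $G-F$ by minimality and then colour $F$ with $\chi'(F)$ new colours.

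Call $W\subseteq V$ \emph{solid} if it contains the vertex set of a copy of $J$ and $\psi(W)\le s$. Let $\langle W\rangle$ be obtained from $W$ by repeatedly adding a vertex with at least three neighbours in the current set, for as long as possible. Each addition lowers $\psi$. So if $W$ is solid, then $\langle W\rangle$ is solid and $|\langle W\rangle\setminus W|\le s-1\le2$.

The vertex set of a copy of $J$ is solid. If it satisfies $\langle W\rangle=V$, then $\chi'(G)\le|V|\le v+s-1<e(J)$, and $F=E(G)$ satisfies~\eqref{eq:reducible}. So we may choose a maximal solid set $W$ with $\langle W\rangle\ne V$. Then $W=\langle W\rangle$, and
\begin{equation}\label{eq:maximal}
\text{every solid set that properly contains $W$ misses at most two vertices.}
\end{equation}
Let $Q=V\setminus W$ and $q=|Q|$, and let $F$ be the set of edges meeting $Q$. Then
\[
|F|=2q+\psi(W)-\psi(V)\le2q+2.
\]
Each vertex of $Q$ has at most two neighbours in $W$. Let $J'$ be a copy of $J$ with an edge in $F$, and suppose that it has $q'$ vertices in $Q$ and $m'$ edges in $F$. As $J$ has minimum degree at least $3$, we have $q'\ge2$ and $m'\ge5$.

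\smallskip
\noindent\emph{Case $q\le3$.}
The graph $F$ has maximum degree at most $4$, and only vertices of $Q$ can have degree $4$. Three such vertices would give $|F|=9>2q+2$. By Vizing's theorem $\chi'(F)\le4$, and~\eqref{eq:reducible} holds.

\smallskip
\noindent\emph{Case $q\ge4$.}
If some $z\in Q$ had two neighbours in $W$, then $W\cup\{z\}$ would be solid, contrary to~\eqref{eq:maximal}. So each vertex of $Q$ has at most one neighbour in $W$. This gives $q'\ge3$. Also, identifying all vertices of $W$ turns $F$ into a simple graph on $q+1$ vertices, so $\chi'(F)\le\chi'(K_{q+1})$.

Suppose that $J'$ has at least two vertices in $W$. By~\eqref{eq:proper},
\[
m'\ge(2v-s)-\big(2(v-q')-3\big)\ge2q'.
\]
Hence $W\cup V(J')$ is solid, and~\eqref{eq:maximal} gives $q'\ge q-2$. Thus $m'\ge\max\{6,2q-4\}$.

There is at least one copy of this kind. Otherwise no copy would have edges in both $G[W]$ and $F$, and we could colour these two graphs separately by minimality. For such a copy $q'\le v-2$, so $q\le v$. Consequently a copy $J'$ with at most one vertex in $W$ also satisfies $m'=e(J)\ge\max\{6,2q-4\}$.

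Finally, $\chi'(K_{q+1})=5$ for $q\in\{4,5\}$, and $\chi'(K_{q+1})\le q+1<2q-4$ for $q\ge6$. So~\eqref{eq:reducible} holds in this case as well.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:triangles}}\label{sec:upper}

Let $H$ be as in Theorem~\ref{thm:triangles}. The following fact is used for both bounds.

\begin{fact}\label{fact:types}
Let $\mu>1$ with $\mu\ge\mt(H)$. Every subgraph $X$ of $H$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\phi_\mu(X)\ge2\mu-1$, with strict inequality if $\mu>\mt(H)$.
\item Every component of $X$ is a tree or has a triangle as its only cycle. In this case $\phi_\mu(X)=(\mu-1)|X|+\tau$, where $\tau$ is the number of tree components.
\end{enumerate}
\end{fact}

\begin{proof}
Repeatedly delete vertices of degree at most $1$, which does not increase $\phi_\mu$. If the remaining graph $J$ is in $\cJ(H)$, then (I) holds, because $d^{(2)}(J)\le\mu$ is equivalent to $\phi_\mu(J)\ge2\mu-1$. Otherwise $J$ is empty or a disjoint union of triangles, and (II) holds.
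\end{proof}

Fix $\mu$ with $\mt(H)<\mu<2$, and write $\phi=\phi_\mu$. By Fact~\ref{fact:types}, the graph $H$ is admissible. In view of~\eqref{eq:union} and monotonicity, the upper bound follows from the next lemma.

\begin{lemma}\label{lem:upper}
Any two disjoint edges $e$ and $f$ of $H$ satisfy $\pi_H(e,f)=o(1)$.
\end{lemma}

\begin{proof}
For an edge $e$, let $B(e)$ be a maximal set among the supersets of $e$ that minimise $\phi$. This set is closed. Since $\phi(B(e))\le\phi(e)=2\mu-1$, it is of type (II). As it minimises $\phi$, it is connected and has no leaf outside $e$. So it induces one of three graphs: the edge $e$, a triangle containing $e$, or a triangle with a pendant path whose last edge is $e$. In the third case $4(\mu-1)\le2\mu-1$, so $\mu\le3/2$ and $H$ has only one triangle.

We may assume that $\phi(B(f))\le\phi(B(e))$. Put $C=B(e)\cap B(f)$. In each case we label $e=uv$ and find a closed set that contains $C\cup\{u\}$ but not $v$. Corollary~\ref{cor:pair} then finishes the proof.

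\smallskip
\noindent\emph{Case $B(e)=e$.}
If $B(f)$ contained $e$, it would contain it properly, which gives $\phi(B(f))>\phi(e)$. So we may assume that $C\subseteq\{u\}$. The set $\{u\}$ is closed in $e$, and hence in $H$.

\smallskip
\noindent\emph{Case $B(e)$ is a triangle.}
Here $\phi(B(f))\le3(\mu-1)<2\mu-1$, so $B(f)$ is a triangle too. It differs from $B(e)$, since $e$ and $f$ are disjoint. Thus $C=\emptyset$, and $\mu>3/2$ because $H$ has two triangles. For $\mu>3/2$ the set $\{u\}$ is closed in the triangle $B(e)$, and hence in $H$.

\smallskip
\noindent\emph{Case $B(e)$ is a triangle $T$ with a pendant path.}
Let $v$ be the leaf. The set $B(e)\setminus\{v\}$ is closed in $B(e)$, and hence in $H$. So it suffices to show that $v\notin B(f)$.

Suppose otherwise. Then $B(f)\ne f$, so $B(f)$ contains the only triangle $T$, and $C\supseteq T\cup\{v\}$. If $C\ne B(e)$, then $C$ has a tree component, and $\phi(C)\ge4(\mu-1)+1>\phi(B(e))$. This is impossible, as $C$ is closed. Hence $B(e)\subseteq B(f)$. Since $B(e)$ is closed and $\phi(B(f))\le\phi(B(e))$, the two sets are equal. But then $e$ and $f$ are both the last edge of the path, a contradiction.
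\end{proof}

\section{Proof of the lower bounds in Theorem~\ref{thm:triangles}}\label{sec:lower}

In this section $\mu=\mt(H)$ and $\phi=\phi_\mu$. We fix $\mu'$ with $1<\mu'<\mu$ and show that $G(n,n^{-1/\mu'})\nrbto H$ with high probability. Both cases use the following reduction.

Let $J$ be a graph in which some vertices or edges are \emph{marked}, in a way that is invariant under automorphisms. Call two copies of $J$ adjacent if they have a common element that is marked in both. A \emph{cluster} is the union of the copies in a connected component of this relation.

\begin{lemma}\label{lem:clusters}
Suppose that $\phi(X)\ge\phi(J)$ for every subgraph $X$ of $J$ that contains a marked element. Then with high probability every cluster $W$ of $G(n,n^{-1/\mu'})$ satisfies $m(W)<\mu$.
\end{lemma}

\begin{proof}
For a proper subgraph $X$ with a marked element,
\[
\phi_{\mu'}(X)-\phi_{\mu'}(J)=\phi(X)-\phi(J)+(\mu-\mu')(|J|-|X|)>0.
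\]
Build a cluster by adding one copy at a time, each adjacent to an earlier one. Every step that changes the union lowers $\phi_{\mu'}$ by at least a positive constant. So there is a constant $N$ such that every cluster with more than $N$ vertices has a subgraph on at most $N$ vertices with $\phi_{\mu'}<0$. By the first moment method, with high probability $G(n,n^{-1/\mu'})$ has no such subgraph. In that case every cluster has at most $N$ vertices and satisfies $m(W)\le\mu'$.
\end{proof}

\subsection{Case (a)}

Let $J$ be as in (a). Put $v=|J|$ and $x=e(J)-v$, and note that $v>80$ and $\phi(J)=2\mu-1$. Let $r\ge0$ be the largest integer with $r(\mu-1)<2-\mu$. If $\mu\ge3/2$, then $r=0$. If $\mu<3/2$, then $J$ has at most one triangle.

The \emph{island} of a triangle $T$ of $J$ is the union of $T$ and all paths in $J$ that start in $T$ and have at most $r$ edges. Distinct islands are vertex-disjoint. We mark the edges that lie in no island, and call them \emph{outer}.

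\begin{claim}\label{claim:islands}
Every subgraph $X$ of $J$ that contains an outer edge has $\phi(X)\ge\phi(J)$. Every island has as many edges as vertices.
\end{claim}

\begin{proof}
For the first statement we may assume that $X$ is of type (II) in Fact~\ref{fact:types}. If the component containing the outer edge is a tree, then $\phi(X)\ge2(\mu-1)+1=\phi(J)$. Otherwise this component has at least $r+4$ vertices, and $\phi(X)\ge(r+4)(\mu-1)\ge2\mu-1$ by the choice of $r$.

For the second statement, take a breadth-first forest rooted at the vertices of $T$. Suppose that the island has an edge that lies neither in $T$ nor in this forest. Its endpoints are at distances at most $r-1$ and $r$ from $T$. Together with $T$ and the two paths in the forest, it forms a graph $X$ with $|X|\le2r+2$ and $e(X)=|X|+1$. Then $X$ is not of type (II), but $\phi(X)\le(2r+2)(\mu-1)-1<1<2\mu-1$. This contradicts Fact~\ref{fact:types}.
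\end{proof}

\begin{lemma}\label{lem:outer}
Let $W$ be a graph with $m(W)\le\mu$, and let $E^*\subseteq E(W)$. There is a proper colouring of $E^*$ such that every copy of $J$ in $W$ whose outer edges lie in $E^*$ has two edges of the same colour.
\end{lemma}

This lemma settles case (a). Indeed, Lemma~\ref{lem:clusters} applies by Claim~\ref{claim:islands}. For each cluster $W$, let $E^*$ be the set of outer edges of the copies that form it. Different clusters give disjoint sets $E^*$. We colour these sets as in Lemma~\ref{lem:outer}, using disjoint sets of colours, and give every other edge its own colour. No copy of $J$ is rainbow, and so no copy of $H$ is rainbow.

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Since $m(W)\le\mu$, the max-flow min-cut theorem allows us to split each edge between its two endpoints, in non-negative shares with sum $1$, so that each vertex receives a total of at most $\mu$. Put $\eta=\frac12\min\{\mu-1,2-\mu\}$.

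A vertex \emph{owns} an edge if its share of that edge exceeds $1-\eta$. Each edge has at most one owner. As $2(1-\eta)\ge\mu$, each vertex $z$ owns at most one edge, which we denote by $o(z)$. An edge with no owner is \emph{shared}. Both shares of such an edge are at least $\eta$, so the shared edges form a graph of maximum degree at most $2/\eta$.

Colour the shared edges of $E^*$ properly with at most $2/\eta+1$ colours. Call a shared edge $yz$ \emph{useful} if $o(y)$ and $o(z)$ exist, are disjoint, and belong to $E^*$. Let $M$ be a maximal matching of useful edges. For each $yz\in M$, give $o(y)$ and $o(z)$ a common new colour. Give each remaining edge of $E^*$ its own colour. This colouring is proper.

Suppose that a copy $J'$ of $J$, with its outer edges in $E^*$, has no repeated colour. Let $U$ be the set of vertices in its islands, and let $h$ be the number of vertices of $U$ that own an outer edge of $J'$. By Claim~\ref{claim:islands}, there are $e(J)-|U|$ outer edges. At most $2/\eta+1$ of them are shared, and at most $v-|U|$ are owned by vertices outside $U$. Therefore
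\begin{equation}\label{eq:excess}
x\le h+2/\eta+1.
\end{equation}

\smallskip
\noindent\emph{Case $\mu<3/2$.}
Here $\eta=(\mu-1)/2=(x+1)/(2v-4)$. Suppose that $h>0$. The triangle of $J'$ and the paths in its island that lead to these $h$ vertices form a graph with $N\le hr+3$ vertices and $N$ edges. Its vertices receive at least $N+h(1-\eta)$ in total, and at most $\mu N$. Hence
\[
h(1-\eta)\le(\mu-1)(hr+3)\le h(2-\mu)+3(\mu-1),
\]
which gives $h\le6$. Now~\eqref{eq:excess} yields $(x-7)(x+1)\le4v$. This is impossible, because $x\ge3\sqrt v\ge2\sqrt v+8$.

\smallskip
\noindent\emph{Case $\mu\ge3/2$.}
Here the islands are the triangles, and $1-\eta=\mu/2$. At most two vertices of a triangle own outer edges, since $3+3\mu/2>3\mu$. Call a triangle of $J'$ \emph{rich} if two of its vertices own outer edges of $J'$, and let $t$ be the number of rich triangles. Then $h\le v/3+t$.

Let $y$ and $z$ be these two vertices in a rich triangle. The edge $yz$ is shared, since $y$ and $z$ own other edges. The edges $o(y)$ and $o(z)$ are disjoint, since the triangles of $J$ are disjoint. So $yz$ is useful, and by maximality we may assume that $M$ contains an edge $yy^*$. As $J'$ has no repeated colour, $o(y^*)$ is not an edge of $J'$.

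If $yy^*\notin E(J')$, charge the triangle to the share of $y$ in $yy^*$. Otherwise $y^*\in V(J')$, and we charge it to the share of $y^*$ in $o(y^*)$. In either case we charge a share of size at least $\eta$ that a vertex of $J'$ has in an edge outside $J'$. Different triangles charge different shares, because the triangles are disjoint and $M$ is a matching. All such shares add up to at most $\mu v-e(J)=2\mu-1<3$. Hence $t\le3/\eta$, and~\eqref{eq:excess} gives
\[
x\le v/3+5/\eta+1.
\]
Let $k=2v-3-e(J)\ge77$, so that $2-\mu=k/(v-2)$ and $5/\eta<10v/77$. From $\mu\ge3/2$ we get $x\ge v/2-2$ and $v\ge2k+2\ge156$. But then the last display gives $v/6-3<10v/77$, which forces $v<82$. This is a contradiction.
\end{proof}

\subsection{Case (b)}

Now $\mu=3/2$. Apply Lemma~\ref{lem:clusters} to $K_3$ with all its vertices marked. The hypothesis holds, since every non-empty subgraph of $K_3$ has $\phi\ge3/2=\phi(K_3)$. The clusters are vertex-disjoint, and with high probability each satisfies $m(W)<3/2$.

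We show that each cluster $W$ has two disjoint matchings whose union contains an edge of every triangle. We then colour these matchings with colours $1$ and $2$ in all clusters, and give every other edge its own colour. Among any three disjoint triangles, two have a common colour, so no copy of $H$ is rainbow.

Build $W$ from a single vertex by repeatedly adding a triangle that meets the current graph and is not contained in it. The quantity $3|X|-2e(X)$ of the current graph $X$ starts at $3$ and stays positive. Hence only three kinds of step can occur:
\begin{itemize}
\item adding two new vertices, which leaves this quantity unchanged;
\item adding one new vertex joined to both ends of an old edge, which lowers it by $1$;
\item adding one new edge and no new vertex, which lowers it by $2$.
\end{itemize}
Each step creates exactly one triangle. This is clear for the first two kinds. A step of the third kind can be preceded only by steps of the first kind, and these produce a graph with no $4$-cycle.

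The first matching consists of the edges joining the two new vertices in the steps of the first kind. At most two triangles contain no edge of this matching. Two triangles have either a common edge or a pair of disjoint edges, one from each. So a second matching takes care of the remaining triangles. This completes the proof of Theorem~\ref{thm:triangles}. \qed

\end{document}
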